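\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\renewenvironment{proof}
{\par\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newtheorem{open}{Open Problem}

\begin{document}
\title{Complete Ternary Trees Have Planar Straight-Line\\Orthogonal Drawings in Linear Area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that the complete ternary tree with $n$ nodes has a planar straight-line orthogonal drawing on an $O(\sqrt n)\times O(\sqrt n)$ grid. This area bound is optimal. It improves on the $O(n^{1.032})$ bound of Bui and solves a problem of Covella, Frati, and Patrignani, who expected the answer to be super-linear.

Drawings with the subtree separation property are known to need $\Omega(n^{1.031})$ area. Hence that property costs a polynomial factor.
\end{abstract}
{\em Keywords:} Graph drawing; complete ternary tree; straight-line orthogonal drawing; linear area.

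\section{Introduction}\label{se:intro}

In a {\em planar straight-line orthogonal} drawing of a tree, the nodes are distinct points of the integer grid, every edge is a single horizontal or vertical segment, and edges meet only at common endpoints. The {\em area} of the drawing is the number of grid points in the smallest axis-parallel rectangle that contains it. A tree has such a drawing exactly when its degrees are at most $4$, and the basic question is how small the area can be; see~\cite{df} for a survey.

If edges are allowed to bend, then $O(n)$ area suffices for every $n$-node tree of maximum degree $4$, by a theorem of Valiant~\cite{v}. Without bends, the classical H-drawings and HV-drawings give $O(n)$ area for complete binary trees~\cite{cdp,s}, and Chan~\cite{c} obtained $n2^{O(\log^* n)}$ area for all binary trees. Ternary trees, in which a node may have three children, are harder, since a node of degree $4$ uses all four directions. Covella, Frati, and Patrignani~\cite{cfp} drew them in $O(n^{1.576})$ area.

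The most studied case is the {\em complete ternary tree} $T_k$, which has $k$ levels and $n=(3^k-1)/2$ nodes. Frati~\cite{f} drew it in $O(n^{1.262})$ area. Ali~\cite{a}, in a project suggested by Guth, lowered the bound to $O(n^{1.118})$, and Bui~\cite{b} lowered it to $O(n^{1.032})$. There were reasons to believe that the exponent could not reach $1$. Both sides of every drawing of $T_k$ have length $\Omega(n^{0.438})$~\cite{cfp}. Further, consider drawings with the {\em subtree separation property}, in which node-disjoint subtrees have disjoint bounding rectangles. Covella et al.\ showed that optimal drawings of this kind are generated by two rules, their Constructions~1 and~2, and conjectured that the optimal area exceeds $n$ by a polynomial factor. Bui~\cite{b} confirmed this with an $\Omega(n^{1.031})$ lower bound. For unrestricted drawings, Covella et al.\ asked for the order of magnitude of the minimum area~\cite[Open Problem~2]{cfp} and suspected it to be super-linear. Bui also asked whether there is a non-trivial lower bound.

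We show that there is none.

\begin{theorem}\label{th:main}
The complete ternary tree with $n$ nodes has a planar straight-line orthogonal drawing with width $O(\sqrt n)$ and height $O(\sqrt n)$, and hence with area $O(n)$.
\end{theorem}

The idea is as follows. If edges had no thickness, then repeating Construction~2 would divide a rectangle among the subtrees with no waste at all. The trouble is that some subtrees receive rectangles that are too thin to hold them on the grid. Construction~1 repairs the aspect ratios, but wastes a constant fraction of the area. We introduce a much cheaper repair. Where two subtrees of equal size point at each other, we lift out a small subtree close to their meeting point and lay it flat on top of both, as a {\em cap}. If the cap holds a fraction $c$ of the area, then the logarithms of the aspect ratios shift by about $c\log(1/c)$ on average, while only a fraction $O(c^2)$ of the area is wasted. Suppose that one unit of shift is worth a fraction $\theta$ of the area. Then the best choice of $c$ gains about $\theta^2\log^2(1/\theta)$, whereas Construction~2 loses only $O(\theta^2)$. The squared logarithm is what brings the area all the way down to $O(n)$.

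In Section~\ref{se:layouts} we define {\em layouts}, which are drawings of the top part of the tree with boxes in place of the remaining subtrees, and we introduce caps. In Section~\ref{se:efficient} we construct a layout with the gain just described for every $\theta$. This step includes six numerical evaluations of closed formulas, which can be checked on a calculator. In Section~\ref{se:linear} we prove Theorem~\ref{th:main} by an induction in which $\theta$ is chosen according to the shape of the available rectangle. Section~\ref{se:conclusions} lists some questions that remain.

Several ingredients come from earlier work. Modeling subtrees by boxes appears in~\cite{a}. Our plain strips and bands are iterated forms of Construction~2, and our staircase is an iterated form of Construction~1~\cite{cfp,f}. Bui~\cite{b} used induction on sets of feasible width-height pairs in logarithmic scale, and his lower bound measures a $w\times h$ rectangle by expressions of the form $wh^\alpha$ with a fixed exponent. We use all the exponents at once.

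\section{Layouts}\label{se:layouts}

From now on, a {\em drawing} is a planar straight-line orthogonal drawing on the grid. For real numbers $W,H>0$, we say that $T_k$ {\em fits} $W\times H$ if it has a drawing inside $[0,W]\times[-H/2,H/2]$ in which the root lies on the $x$-axis and no other point of the drawing lies on the $x$-axis to the left of the root.

\subsection{From Layouts to Drawings}

We identify the nodes of the infinite complete ternary tree with the finite words over $\{L,S,R\}$. The root is the empty word, the {\em depth} of a node is its length, and $T_k$ consists of the nodes of depth less than $k$. Give the root a {\em heading}, which is one of east, north, west, and south. The child $vS$ has the same heading as $v$, while the headings of $vL$ and $vR$ are obtained from it by a left and a right turn. The letters $L$ and $R$ of a node are its {\em turns}. Given $m\geq1$, a node is {\em inner} if it has fewer than $m$ turns, and is a {\em terminal} if it has $m$ turns and its parent is inner. For $m\leq4$ there are at most $16d^3$ terminals of depth $d$, and there are $O(k^4)$ inner nodes and terminals of depth less than $k$.

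A {\em box} is a non-empty open axis-parallel rectangle. Its {\em port} for a given heading is the midpoint of the side through which one enters the box when moving with that heading.

A {\em layout of order $m$} consists of a box $F$, called the {\em frame}, of a point of $F$ for each inner node, and of a box contained in $F$ for each terminal. A terminal is placed at the port of its box for its own heading. Every inner node and every terminal $v$ has a {\em wire}, which is the segment from the parent of $v$ to $v$; the wire of the root starts at the port of $F$. We require the following.
\begin{enumerate}
\item[(L1)] The wire of $v$ runs in the direction of the heading of $v$. It has positive length if $v$ is inner, and may have length zero if $v$ is a terminal.
\item[(L2)] The wires lie in $F$, except for the port of $F$. Two wires meet only at a node that is an end of both.
\item[(L3)] The boxes of the terminals are disjoint from each other and from all the wires.
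\end{enumerate}
The heading of a layout is the heading of its root. A layout is infinite and has real coordinates, and its wires may run along the boundaries of its boxes. The next lemma moves it to the grid, and also allows its boxes to be enlarged.

\begin{lemma}\label{le:grid}
There is a constant $C_1$ with the following property. Consider a layout of order $2$ or $4$, with heading east and with a $W\times H$ frame, and let $k\geq1$. Suppose that, for each terminal $t$ of depth $d<k$, the tree $T_{k-d}$ fits $(w_t+\xi_tW)\times(h_t+\xi_tH)$, where $w_t\times h_t$ is the size of the box of $t$ and $\xi_t\geq0$. Let $E$ be the sum of these numbers $\xi_t$. Then $T_k$ fits
\[
\big((1+2E)W+C_1k^4\big)\times\big((1+2E)H+C_1k^4\big).
\]
\end{lemma}

\begin{proof}
Discard the nodes of depth at least $k$, with their wires and boxes. Then $O(k^4)$ nodes remain. Since the order is even, every terminal heads east or west.

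To {\em stretch} an interval of a coordinate axis by $s\geq 0$ means to apply to that coordinate a continuous map that lengthens the interval linearly by $s$ and is a translation on either side of it. Stretching preserves all the incidences and decreases no difference of coordinates. For each terminal $t$, stretch the $x$-range of its box by $\xi_tW+2$, and stretch each of the two parts into which $t$ divides the $y$-range of its box by $\xi_tH/2+1$. Then consider the coordinates of all the nodes and of all the sides of the boxes and of the frame. Stretch each gap between consecutive coordinates by less than $1$, so that its length becomes an integer. Translate the start of the wire of the root to the origin. All these coordinates are now integers, and the total stretch is $EW+O(k^4)$ horizontally and $EH+O(k^4)$ vertically.

The box of $t$ now has width at least $w_t+\xi_tW+2$, and extends at least $(h_t+\xi_tH)/2+1$ above and below $t$. Take the given drawing of $T_{k-d}$, rotate it by $180^\circ$ if $t$ heads west, and put its origin one unit beyond $t$. It then lies inside the box. Prolong the wire of $t$ to the root of this drawing. By (L1)--(L3), we obtain a drawing of $T_k$ inside the stretched frame. The $x$-axis to the left of the root is free, since it consists of the wire of the root and of points outside the frame. The frame extends at most $H/2+EH+O(k^4)$ on each side of the $x$-axis, and the lemma follows.
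\end{proof}

\subsection{Strips and Caps}

Fix an exponent $\alpha\in[0,1]$ and put
\[
r=3^{-(1+\alpha)/2}.
\]
The {\em value} of a $w\times h$ box is $wh^\alpha$. Thus $r^d$ is the value of a square of area $3^{-d}$. A layout is {\em good} if the box of every terminal of depth $d$ has value at least $r^d$, and its {\em cost} is the value of its frame. Scaling the two axes independently multiplies all the values by the same factor.

We assemble layouts from simpler pieces. Consider a linearly ordered family of positive numbers with finite sum, called {\em demands}. A {\em strip} for this family consists of a frame and of pairwise disjoint boxes inside it, one for each demand, such that the value of each box is at least its demand. The {\em stem} of a box is the vertical segment, possibly of length zero, from the midpoint of its bottom side down to the bottom side of the frame. The stems must be disjoint from each other and from all the boxes, and must appear from left to right in the order of the family. The {\em cost} of a strip is the value of its frame.

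A strip of cost $X$ can be scaled onto any frame of value at least $zX$, and it then serves the same family multiplied by $z$. In particular, strips can be brought to a common height and {\em concatenated} side by side, and their costs add up. Placing all the boxes side by side with a common height gives the {\em plain strip}, whose cost is the sum of the demands.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.85]
\begin{scope}
\draw[dashed] (0,0) rectangle (4.8,2);
\draw[fill=black!8] (0,0) rectangle (2,1.5);
\draw[fill=black!8] (2,0) rectangle (4.8,1.5);
\draw[fill=black!25] (0,1.5) rectangle (4,2);
\draw[line width=1.5pt] (0,0)--(4.8,0) (2,0)--(2,1.5);
\node at (1,0.75) {cost $A$};
\node at (3.4,0.75) {cost $B$};
\node at (2,1.75) {$z$};
\node at (1,-0.25) {$a$};
\node at (3.4,-0.25) {$b$};
\node at (2.4,-0.8) {(a)};
\end{scope}
\begin{scope}[xshift=6.3cm]
\draw[dashed] (0,0) rectangle (5.6,2.2);
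\draw[dotted] (0,1.3)--(5.6,1.3) (0,1.85)--(5.6,1.85);
\draw[line width=1.5pt] (0,0)--(5.5,0) (1.6,0)--(1.6,2.12) (3.9,0)--(3.9,2.12) (4.9,0)--(4.9,2.12);
\foreach \y in {0.65,1.575}{
\draw[thick] (0.1,\y)--(3.1,\y) (3.3,\y)--(4.52,\y) (4.68,\y)--(5.15,\y);
\foreach \x in {1.6,3.9,4.9}{\fill (\x,\y) circle (2.2pt);}}
\foreach \x in {1.6,3.9,4.9}{\fill (\x,0) circle (2.2pt);}
\node at (1.6,-0.3) {$x_0$};
\node at (3.9,-0.3) {$x_1$};
\node at (4.9,-0.3) {$x_2$};
\node at (2.8,-0.8) {(b)};
\end{scope}
\begin{scope}[xshift=13.4cm,scale=2.2]
\draw[dashed] (0,0) rectangle (1,1);
\draw[fill=black!25] (0,0.577) rectangle (0.845,1);
\draw[fill=black!25] (0.423,0.333) rectangle (0.911,0.577);
\draw[fill=black!25] (0.667,0.192) rectangle (0.948,0.333);
\draw[fill=black!25] (0.808,0.111) rectangle (0.970,0.192);
\draw[line width=1.2pt] (0,0)--(1,0) (0.423,0)--(0.423,0.577) (0.667,0)--(0.667,0.333) (0.808,0)--(0.808,0.192) (0.889,0)--(0.889,0.111);
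\node at (0.5,-0.364) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) Capping the demand $z$. (b) The upper half of the layout of order $3$; dotted lines separate the bands. (c) The staircase.}
\label{fig:layouts}
\end{figure}

The following operation is called {\em capping} the demand $z$; see Fig.~\ref{fig:layouts}(a). This is where subtree separation is given up.

\begin{lemma}\label{le:cap}
Let $\alpha>0$ and let $z$ be a demand in a family. Suppose that the demands before $z$ have a strip of cost $A$ and that those after $z$ have a strip of cost $B$. Then, for any $a\geq A$ and $b\geq B$, the whole family has a strip of cost
\begin{equation}\label{eq:cap}
(a+b)\left(1+\left(\frac{z}{2\min\{a,b\}}\right)^{1/\alpha}\right)^{\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Scale the two strips onto the frames $(0,a)\times(0,1)$ and $(a,a+b)\times(0,1)$. Let $\mu=\min\{a,b\}$ and $s=(z/(2\mu))^{1/\alpha}$. Assign to $z$ the box $(a-\mu,a+\mu)\times(1,1+s)$, whose value is $z$. Its stem runs between the two frames. The new frame is $(0,a+b)\times(0,1+s)$.
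\end{proof}

\subsection{From Strips to Layouts}

We need strips for two families, namely
\[
\text{the {\em single sequence} }(1,r,r^2,\dots)\qquad\text{and}\qquad
\text{the {\em double sequence} }(1,r,r^2,\dots\ \dots,r^3,r^2,r).
\]
The latter consists of an infinite decreasing sequence followed by the reverse of another one. Let $\rho=r^{1/\alpha}$ if $\alpha\geq1/3$, and let $\rho=1/9$ if $\alpha\leq1/3$. The two definitions agree at $\alpha=1/3$, and we always have $\rho^\alpha\geq r$. Put
\[
\gamma=2^{1+\alpha}r^2(1-\rho)^{-\alpha}=(2/3)^{1+\alpha}(1-\rho)^{-\alpha}.
\]

\begin{lemma}\label{le:assemble}
Suppose that the single sequence has a strip of cost $X$ and that the double sequence has a strip of cost $P$. Then, for each heading, there are good layouts of orders $2$ and $4$ whose costs are, respectively,
\begin{equation}\label{eq:K}
K_2=\gamma X\qquad\text{and}\qquad K_4=\frac{\gamma^2}{2}\left(X+\frac{P}{1-r}\right).
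\end{equation}
\end{lemma}

\begin{proof}
We first construct three good layouts of odd order.

{\em Order $1$, heading east.} Scale the strip for the single sequence horizontally by $r$, and add its mirror image across its bottom side. Place the nodes $S^i$, for $i\geq0$, at the feet of the stems. The stems and their mirror images are the wires of the terminals $S^iL$ and $S^iR$, whose boxes have value at least $r^{i+1}$. The cost is $2^\alpha rX$.

{\em Order $1$, heading north.} Cut the region $0<y<1/(1-\rho)$ into horizontal {\em bands} numbered $0,1,2,\dots$ from the bottom, where band $j$ has height $\rho^j$. Use the frame $(-r,r)\times(0,1/(1-\rho))$. Place $S^j$ on the $y$-axis in the middle of band $j$, and give the two halves of the band to $S^jL$ and $S^jR$. Each half has value $r\rho^{j\alpha}\geq r^{j+1}$. The cost is $2r(1-\rho)^{-\alpha}$.

{\em Order $3$, heading east.} This layout is symmetric about the $x$-axis, and we describe its upper half; see Fig.~\ref{fig:layouts}(b). Use the same bands, and let
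\[
x_0=2^\alpha r^3X,\qquad x_{i+1}=x_i+2^\alpha r^{i+3}P\quad(i\geq0).
\]
The frame extends horizontally from $0$ to $\lim x_i$. Place $S^i$ at $(x_i,0)$, and place $S^iLS^j$ on the line $x=x_i$ in the middle of band $j$.

Consider the cell of band $j$ between $x_i$ and $x_{i+1}$. Along its horizontal midline, the path of the nodes $S^iLS^jRS^l$, for $l\geq0$, enters from the left, and the path of the nodes $S^{i+1}LS^jLS^l$ enters from the right. The terminal children of these nodes have depths $i+j+l+3$ and $i+j+l+4$, respectively. Hence the values needed above the midline form the double sequence multiplied by $r^{i+j+3}$. The upper half of the cell has value $2^\alpha r^{i+3}P(\rho^j/2)^\alpha\geq r^{i+j+3}P$. We scale the strip for the double sequence onto it, put the mirror image in the lower half, and place the nodes of the two paths at the feet of the stems. The two paths do not meet, because of the order of the stems.

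The cell of band $j$ between $0$ and $x_0$ is entered by one path only, from the right. Its upper half has value at least $r^{j+3}X$, and we fill the cell in the same way with the strip for the single sequence, reversed. Everything placed in a cell lies in its interior, except for the nodes from which the paths start, so (L1)--(L3) hold. The cost is $4^\alpha r^3(1-\rho)^{-\alpha}(X+P/(1-r))$.

Now take one of the two layouts with heading east and the layout with heading north, in either order, and let $K$ and $K'$ be their costs. Scale the first one so that its frame has value $KK'$. Then a terminal of depth $d$ has a box of value at least $K'r^d$. Its heading is equal or opposite to that of the second layout. Scale a copy of the second layout onto each such box, rotated by $180^\circ$ if necessary, and join the two wires that meet at the port. The result is a good layout of cost $KK'$, whose order is the sum of the two orders. The products of the costs are those in~(\ref{eq:K}). This gives the headings east and north, and a rotation by $180^\circ$ gives the other two.
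\end{proof}

\section{Efficient Layouts for Every Exponent}\label{se:efficient}

For $0<x\leq1$ let $\ell(x)=1+\ln(1/x)$. Let $G$ be the even convex function on $[-1,1]$ with $G(0)=G'(0)=0$ and $G''(\theta)=\ell(|\theta|)^2$ for $\theta\neq 0$. Explicitly, $G(\theta)=\theta^2\big(\frac12\ell(|\theta|)^2+\frac32\ell(|\theta|)+\frac74\big)$. The function $x\ell(x)$, which we take to be $0$ at $x=0$, is increasing on $[0,1]$, and we have
\begin{equation}\label{eq:G}
3\theta^2\leq G(\theta)\leq4\theta^2\ell(|\theta|)^2\leq4\qquad\text{and}\qquad|G'(\theta)|\leq5.
\end{equation}
This section is devoted to the following statement.

\begin{theorem}\label{th:layouts}
There is a constant $\kappa\in(0,1/4]$ such that, for every $\theta\in[-1,1]$, there is a layout of order $2$ or $4$, with heading east and with a $1\times1$ frame, in which the $w\times h$ box of every terminal of depth $d$ satisfies
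\begin{equation}\label{eq:layouts}
w^{(1+\theta)/2}\,h^{(1-\theta)/2}\geq e^{\kappa G(\theta)}\,3^{-d/2}.
\end{equation}
\end{theorem}

Our task is to make $K_2$ or $K_4$ smaller than $1$ for every $\alpha<1$. We start with a convexity argument that reduces an interval of exponents to its endpoints. A {\em recipe} is a way of building a strip for the single or the double sequence from plain strips by finitely many concatenations and cappings. It specifies which demands take part in each operation, but not the parameters $a$ and $b$ of the cappings.

\begin{lemma}\label{le:convex}
Fix recipes for the two sequences, let $K$ be one of $K_2$ and $K_4$, and let $1/3\leq\alpha_1<\alpha_2\leq1$. If the parameters can be chosen so that $K\leq K^*$ for $\alpha=\alpha_1$, and also for $\alpha=\alpha_2$, then this is possible for every $\alpha\in[\alpha_1,\alpha_2]$.
\end{lemma}

\begin{proof}
A positive function of $\alpha$ is {\em log-convex} if its logarithm is convex. Such functions are closed under sums, products, maxima, and positive finite limits. They are also closed under the operation $(f_i)\mapsto(\sum_if_i^{1/\alpha})^\alpha$. Indeed, $\alpha\ln\sum_ie^{y_i/\alpha}$ is increasing in each $y_i$, and it is jointly convex in $\alpha$ and the $y_i$, as it is the perspective of the convex function $\ln\sum_ie^{y_i}$ (see~\cite[Chapter~3]{bv}). Since $\ln r$ is affine in $\alpha$, the cost of every plain strip is log-convex, and so are $1/(1-r)$ and $\gamma=(2/3)^{1+\alpha}\big(\sum_{j\geq0}(r^j)^{1/\alpha}\big)^\alpha$.

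For each capping, interpolate $\ln a$ and $\ln b$ linearly between their values at $\alpha_1$ and $\alpha_2$. The demand $z$ is a fixed power of $r$, so~(\ref{eq:cap}) is log-convex. Hence all the costs occurring in the recipes are log-convex, and so is $K$. The functions $A/a$ and $B/b$ of each capping are log-convex as well. Therefore the inequalities $A/a\leq1$, $B/b\leq1$, and $K\leq K^*$ extend from the endpoints to the interval.
\end{proof}

Near $\alpha=1$ we use the {\em central cap of index $j$}, where $j\geq1$. It is defined as follows. Set aside the first term of the double sequence. What remains is the symmetric family $(r,r^2,\dots\ \dots,r^2,r)$, whose sum is $2r/(1-r)$. Cap the demand $r^{j+1}$ in its left half, using plain strips on both sides, with $a=A=r(1-r^j)/(1-r)$ and $b=B>A$. Then concatenate a box for the first term. By Lemma~\ref{le:cap}, the cost is
\begin{equation}\label{eq:central}
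P=1+\frac{2rQ}{1-r},\qquad\text{where}\quad Q=(1-c)\big(1+x^{1/\alpha}\big)^\alpha,\quad c=\frac{(1-r)r^j}{2},\quad x=\frac{c}{1-r^j}.
\end{equation}
Together with the plain strip for the single sequence, for which $X=1/(1-r)$, this gives
\begin{equation}\label{eq:Kcentral}
K_4=\Lambda^2\big(1-r(1-Q)\big),\qquad\text{where}\quad\Lambda=\frac{\gamma}{1-r}.
\end{equation}

\subsection{Exponents Bounded Away from 1}

\begin{lemma}\label{le:far}
For every $\alpha\in[0,0.97]$ there are strips for which $K_2\leq0.9999$ or $K_4\leq0.9999$.
\end{lemma}

\begin{proof}
We split the interval into four parts.

{\em Case 1: $0\leq\alpha\leq1/3$.} Let $s=1/\sqrt3$. In the unit square consider the {\em staircase} of boxes
\[
\big(1-s^i,\ 1-s^i+2(1-s)s^i\big)\times\big(s^{i+1},s^i\big)\qquad(i\geq0),
\]
shown in Fig.~\ref{fig:layouts}(c). The stem of box $i$ lies on the line $x=1-s^{i+1}$, below the earlier boxes and to the left of the later ones. Box $i$ has value $2(1-s)^{1+\alpha}r^i$. After scaling, we get a strip for the single sequence with $X=\frac12(1-s)^{-(1+\alpha)}$. Hence $K_2=\frac12(9/8)^\alpha(1+s)^{1+\alpha}$. This is increasing in $\alpha$, and at $\alpha=1/3$ its cube is $\frac{9}{64}(1+s)^4<\frac9{64}\cdot1.6^4<0.93$.

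{\em Case 2: $1/3\leq\alpha\leq1/2$.} In the single sequence, cap the demand $r$, using plain strips on both sides. Here $A=1$ and $B=r^2/(1-r)\leq r$. With $a=1$ and $b=r$ we get $X=(1+r)(1+2^{-1/\alpha})^\alpha$. We use $K_2$.

{\em Case 3: $1/2\leq\alpha\leq0.92$.} Deleting the first two terms of the double sequence leaves the double sequence itself, reversed and multiplied by $r$. Hence a strip of cost $P_i$ for the double sequence provides a strip of cost $rP_i$ for these remaining terms, and we can cap the second term with $a=1$ and $b=rP_i$. Starting from the plain strip, this gives the costs
\[
P_0=\frac{1+r}{1-r},\qquad
P_{i+1}=(1+rP_i)\left(1+\left(\frac{r}{2\min\{1,rP_i\}}\right)^{1/\alpha}\right)^\alpha.
\]
We use $K_4$ with $X=1/(1-r)$ and $P=P_2$. The recipe has two cappings: first the second term from the right is capped, and then the second term from the left.

{\em Case 4: $0.92\leq\alpha\leq0.97$.} We use $K_4$ with $X=1/(1-r)$ and with the central cap of index $j=2$, whose cost $P$ is given by~(\ref{eq:central}).

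By Lemma~\ref{le:convex}, in Cases~2--4 it suffices to evaluate these formulas at the endpoints. The values, rounded to the digits shown, are as follows.
\begin{center}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Case & $\alpha$ & $r$ & $\gamma$ & cost of the strip & cost of the layout\\
\hline
2 & $1/3$ & $0.480750$ & $0.605707$ & $X=1.540042$ & $K_2=0.93281$\\
2 & $1/2$ & $0.438691$ & $0.605729$ & $X=1.608506$ & $K_2=0.97432$\\
\hline
3 & $1/2$ & $0.438691$ & $0.605729$ & $P=2.005091$ & $K_4=0.98216$\\
3 & $0.92$ & $0.348308$ & $0.652676$ & $P=2.052954$ & $K_4=0.99780$\\
\hline
4 & $0.92$ & $0.348308$ & $0.652676$ & $P=2.059084$ & $K_4=0.99980$\\
4 & $0.97$ & $0.338872$ & $0.661265$ & $P=2.023414$ & $K_4=0.99985$\\
\hline
\end{tabular}
\end{center}
All six costs in the last column are below $0.9999$.
\end{proof}

\subsection{Exponents Close to 1}

\begin{lemma}\label{le:near}
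There is a constant $\kappa_1>0$ such that, for every $\alpha=1-\varepsilon$ with $0<\varepsilon\leq0.03$, some central cap gives $\ln K_4\leq-\kappa_1\varepsilon^2\ell(\varepsilon)^2$.
\end{lemma}

\begin{proof}
We bound the two factors of~(\ref{eq:Kcentral}) separately, starting with $\Lambda^2$. Let $p=1/(1+\alpha)$ and $\psi(t)=-t\ln\big(1-3^{-1/(2t)}\big)$. Since $r=3^{-1/(2p)}$ and $\rho=3^{-1/(2(1-p))}$, we have
\[
\frac{\ln\Lambda}{1+\alpha}=\psi(p)+\psi(1-p)-2\psi(1/2).
\]
Differentiation gives $\psi''(t)=\frac1t\big(\frac{v}{\sinh v}\big)^2\leq\frac1t$, where $v=\frac{\ln3}{4t}$. So the function $\psi(t)+\psi(1-t)$, whose derivative vanishes at $t=1/2$, has second derivative at most $\frac1{p(1-p)}$ on $[1/2,p]$. It follows that
\begin{equation}\label{eq:loss}
2\ln\Lambda\leq(1+\alpha)\frac{(p-1/2)^2}{p(1-p)}=\frac{1+\alpha}{4\alpha}\,\varepsilon^2\leq0.51\,\varepsilon^2.
\end{equation}

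We turn to the second factor. Note that $1/3<r<0.339$. Let $y\geq0.4$ be a number with $y\varepsilon\leq0.012$, to be chosen below, and let $j$ be the largest index for which the number $c$ in~(\ref{eq:central}) is at least $y\varepsilon$. For $j=3$ we would have $1/81<c<0.013$, and $1/81>0.012$. Hence
\[
j\geq3,\qquad y\varepsilon\leq c<3y\varepsilon,\qquad c<0.013,\qquad r^j<0.04,\qquad c\leq x\leq c/0.96.
\]
In particular $\ell(x)\geq5.3$ and $\varepsilon\ell(x)\leq\varepsilon\ell(0.4\varepsilon)<0.17$. Since $\alpha\leq e^{-\varepsilon}$ and $1/\alpha\geq1+\varepsilon$, we get
\[
\big(1+x^{1/\alpha}\big)^\alpha\leq1+\alpha x^{1/\alpha}\leq1+xe^{-\varepsilon\ell(x)}.
\]
Further, $r^j-c=c(1+r)/(1-r)\leq2.03c$, and so
\[
(1-c)x=c\left(1+\frac{r^j-c}{1-r^j}\right)\leq c\,e^{2.12c}.
\]
These two inequalities give $1-Q\geq c(1-e^{-u})$, where $u=\varepsilon\ell(x)-2.12c<0.17$. If $u\geq0$, then $1-e^{-u}\geq0.9u$, and~(\ref{eq:Kcentral}) and~(\ref{eq:loss}) yield
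\begin{equation}\label{eq:gain}
\ln K_4\leq0.51\,\varepsilon^2-0.3\,cu.
\end{equation}

We make two choices of $y$.
\begin{itemize}
\item The choice $y=0.4$ is allowed for every $\varepsilon\leq0.03$. Then $0.4\varepsilon\leq c<1.2\varepsilon$ and $u\geq5.3\varepsilon-2.12c>0$. The function $c(5.3\varepsilon-2.12c)$ is increasing in this range of $c$, so $cu\geq1.78\varepsilon^2$. By~(\ref{eq:gain}), $\ln K_4\leq-0.02\varepsilon^2$.
\item The choice $y=\ell(\varepsilon)/20$ is allowed for all sufficiently small $\varepsilon$. Then $2.12c<0.32\,\varepsilon\ell(\varepsilon)$, and $\ell(x)/\ell(\varepsilon)\to1$ as $\varepsilon\to0$. Hence, for $\varepsilon$ below some constant $\varepsilon_0>0$, we have $u\geq\varepsilon\ell(\varepsilon)/2$ and
\[
\ln K_4\leq0.51\,\varepsilon^2-0.0075\,\varepsilon^2\ell(\varepsilon)^2\leq-0.005\,\varepsilon^2\ell(\varepsilon)^2.
\]
\end{itemize}
We use the second choice for $\varepsilon<\varepsilon_0$. For $\varepsilon\geq\varepsilon_0$ we use the first one, which suffices since $\ell(\varepsilon)$ is then bounded.
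\end{proof}

We can now prove Theorem~\ref{th:layouts}. For $\alpha=1$, the plain strip gives $K_2=\Lambda=1$. Together with Lemmata~\ref{le:assemble}, \ref{le:far}, and~\ref{le:near}, this shows that there is a constant $\kappa_2\in(0,1]$ such that, for every $\alpha=1-\varepsilon\in[0,1]$ and every heading, some good layout of order $2$ or $4$ has cost $K\leq\exp(-\kappa_2\varepsilon^2\ell(\varepsilon)^2)$.

Given $\theta$, let $\alpha=(1-|\theta|)/(1+|\theta|)$. Then $\varepsilon\geq|\theta|$, so $K\leq\exp(-\kappa_2G(\theta)/4)$ by~(\ref{eq:G}). After the layout is scaled onto a unit square, its boxes satisfy $wh^\alpha\geq r^d/K$. Raising this to the power $1/(1+\alpha)=(1+|\theta|)/2\geq1/2$ gives~(\ref{eq:layouts}), with $|\theta|$ in place of $\theta$ and with $\kappa=\kappa_2/8$. If $\theta\geq0$, we take the layout with heading east. If $\theta<0$, we take the layout with heading north and rotate it clockwise by $90^\circ$, which exchanges $w$ and $h$. The proof of Theorem~\ref{th:layouts} is complete.

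\section{Drawings in Linear Area}\label{se:linear}

We now derive Theorem~\ref{th:main} from Theorem~\ref{th:layouts}. The induction uses three constants, chosen in this order: a small $\delta\in(0,1/100]$, a large integer $N_0$, and a large $M_0$. For $k\geq1$ put
\[
N_k=N_0+k,\qquad\tau_k=\frac{1}{N_k(\ln N_k)^{3/2}},\qquad M_k=M_0+\tau_1+\dots+\tau_k.
\]
The series $\sum\tau_k$ converges, so $M_k$ increases to a finite limit $M$. For $W,H>0$ and $\theta\in[-1,1]$, define the {\em slack}
\[
\sigma_k(W,H,\theta)=\frac{1+\theta}{2}\ln W+\frac{1-\theta}{2}\ln H-\frac k2\ln3-M_k+\delta N_kG(\theta).
\]
The pair $(W,H)$ is {\em $k$-admissible} if its slack is non-negative for every $\theta\in[-1,1]$.

\begin{lemma}\label{le:induction}
The constants can be chosen so that, for every $k\geq1$ and every $k$-admissible pair $(W,H)$, the tree $T_k$ fits $W\times H$.
\end{lemma}

\begin{proof}
Let $(W,H)$ be $k$-admissible, and assume the statement for all the smaller positive values of $k$. For $k=1$ the argument below uses no assumption. Write $N=N_k$ and $\tau=\tau_k$. No condition that we impose on the constants will depend on $k$, $W$, or $H$.

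{\em Choice of the layout.} Let $\theta_0$ minimize $\sigma_k(W,H,\theta)$ over $[-1,1]$. Put
\[
G_0=G(\theta_0)\qquad\text{and}\qquad D(\theta)=G(\theta)-G_0-G'(\theta_0)(\theta-\theta_0).
\]
As a function of $\theta$, the slack equals its tangent line at $\theta_0$ plus $\delta ND(\theta)$. This line is non-negative at $\theta_0$, and by the minimality of $\theta_0$ it takes no smaller value on $[-1,1]$, even if $\theta_0=\pm1$. Hence
\begin{equation}\label{eq:slack}
\sigma_k(W,H,\theta)\geq\delta ND(\theta)\geq0\qquad\text{for every }\theta\in[-1,1].
\end{equation}

Take the layout of Theorem~\ref{th:layouts} for $\theta_0$. Let $\beta=\kappa G_0+\tau$. We will scale the layout onto a frame of size $e^{-\beta}W\times e^{-\beta}H$, and use the remaining room to enlarge its boxes. Call a depth $d\geq1$ {\em shallow} if $d\leq N^{1/8}$, and {\em deep} otherwise. Put
\[
m_d=e^{\kappa G_0}3^{-d/2},\qquad
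\xi_d=\begin{cases}
m_d\big(\exp(2\delta dG_0+\delta d^2\tau)-1\big)&\text{if $d$ is shallow,}\\
m_d\exp(4\delta d)&\text{if $d$ is deep.}
\end{cases}
\]
Consider a terminal of depth $d<k$ whose box has size $w\times h$ before the scaling, and let
\[
W'=(w+\xi_d)e^{-\beta}W,\qquad H'=(h+\xi_d)e^{-\beta}H.
\]
We claim that $(W',H')$ is $(k-d)$-admissible. Let $x=\ln((w+\xi_d)/m_d)$ and $y=\ln((h+\xi_d)/m_d)$. Then $\ln W'=\ln W+x-\frac d2\ln3-\tau$, and similarly for $H'$. Since $M_k-M_{k-d}\geq\tau$, inequality~(\ref{eq:slack}) gives
\begin{equation}\label{eq:child}
\sigma_{k-d}(W',H',\theta)\geq\delta ND(\theta)+\frac{1+\theta}{2}\,x+\frac{1-\theta}{2}\,y-\delta dG(\theta).
\end{equation}

{\em Deep terminals.} Here $x,y\geq4\delta d\geq\delta dG(\theta)$, so the right-hand side of~(\ref{eq:child}) is non-negative.

{\em Shallow terminals.} Let $p=(1+\theta_0)/2$ and $q=(1-\theta_0)/2$. By H\"older's inequality and by~(\ref{eq:layouts}),
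\[
(w+\xi_d)^p(h+\xi_d)^q\geq w^ph^q+\xi_d\geq m_d+\xi_d,
\]
that is,
\begin{equation}\label{eq:holder}
px+qy\geq2\delta dG_0+\delta d^2\tau.
\end{equation}
We also need a bound on $|x-y|$, the logarithm of the ratio between the larger and the smaller of $w+\xi_d$ and $h+\xi_d$. Recall that $w,h\leq1$. If $|\theta_0|\leq1/2$, then $p,q\geq1/4$, so~(\ref{eq:layouts}) implies $w,h\geq3^{-2d}$, and the ratio is at most $3^{2d}$. If $|\theta_0|>1/2$, then $G_0\geq3/4$, so $\xi_d\geq\delta3^{-d/2}$, and the ratio is at most $1+3^{d/2}/\delta$. In both cases
\[
|x-y|/2+5\delta d\leq Cd,
\]
where $C$ depends only on $\delta$.

Let $s=|\theta-\theta_0|$. The terms of~(\ref{eq:child}) that involve $x$ and $y$ add up to $px+qy+(\theta-\theta_0)(x-y)/2$. Also, $G(\theta)\leq G_0+5s+D(\theta)$ by~(\ref{eq:G}). Using~(\ref{eq:holder}), we obtain
\[
\sigma_{k-d}(W',H',\theta)\geq\delta dG_0+\delta d^2\tau+\delta(N-d)D(\theta)-Cds.
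\]
This is non-negative if $s=0$, so assume $s>0$ and let $\lambda=\ell(\max\{|\theta|,|\theta_0|\})\geq1$. Between $\theta_0$ and $\theta$ we have $G''\geq\lambda^2$, hence $D(\theta)\geq\lambda^2s^2/2$. If $N_0$ is large, then $N-d\geq N/2$, and therefore
\begin{equation}\label{eq:quadratic}
\sigma_{k-d}(W',H',\theta)\geq\delta dG_0+\delta d^2\tau+\left(\frac{\delta N\lambda^2}{4}s^2-Cds\right).
\end{equation}
The term in parentheses is non-negative if $s\geq4Cd/(\delta N)$. Thus we may assume that $s<4CN^{-7/8}/\delta$, which is at most $N^{-1/3}$ if $N_0$ is large. By completing the square, the term in parentheses is at least $-C^2d^2/(\delta N\lambda^2)$. There are two possibilities.
\begin{itemize}
\item If $|\theta_0|\geq N^{-1/3}$, then $G_0\geq N^{-2/3}$. If $N_0$ is large, then
\[
\frac{C^2d^2}{\delta N\lambda^2}\leq\frac{C^2}{\delta}\,dN^{-7/8}\leq\delta dG_0.
\]
\item If $|\theta_0|<N^{-1/3}$, then $|\theta|<2N^{-1/3}$, so $\lambda\geq(\ln N)/3$. If $N_0$ is large, then
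\[
\frac{C^2d^2}{\delta N\lambda^2}\leq\frac{9C^2d^2}{\delta N(\ln N)^2}\leq\delta d^2\tau.
\]
\end{itemize}
Either way, the right-hand side of~(\ref{eq:quadratic}) is non-negative, and the claim is proved. By induction, $T_{k-d}$ fits $W'\times H'$.

{\em The total enlargement.} Let $E$ be the sum of $\xi_d$ over all the terminals of depth $d<k$, so that $E\leq\sum_{d\geq1}16d^3\xi_d$. We have $m_d\leq e\cdot3^{-d/2}$, because $\kappa G_0\leq1$. We also have $e^{9\delta}/\sqrt3<2/3$.

If $d$ is shallow, then the number $t=2\delta dG_0+\delta d^2\tau$ is at most $9\delta d$, and it is also at most $2\delta d^2(G_0+\tau)\leq2\delta d^2\beta/\kappa$. Since $e^t-1\leq te^t$, the shallow depths contribute to $E$ at most
\[
\frac{32e\,\delta\beta}{\kappa}\sum_{d\geq1}d^5(2/3)^d.
\]
We fix $\delta$, depending only on $\kappa$, so that this is at most $\beta/8$. The deep depths contribute at most $16e\sum_{d>N^{1/8}}d^3(2/3)^d$. This tends to zero faster than any power of $1/N$, so it is at most $\tau/8\leq\beta/8$ if $N_0$ is large. Hence $E\leq\beta/4$, and
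\[
(1+2E)e^{-\beta}\leq e^{-\beta/2}\leq e^{-\tau/2}\leq1-\tau/4.
\]
By Lemma~\ref{le:grid}, applied to the scaled layout, $T_k$ fits
\[
\big((1-\tau/4)W+C_1k^4\big)\times\big((1-\tau/4)H+C_1k^4\big).
\]
Finally, admissibility at $\theta=\pm1$ gives
\[
\min\{W,H\}\geq3^{k/2}e^{M_0-4\delta N}\geq e^{M_0-4\delta N_0}(3/2)^k.
\]
We choose $M_0$ so that the last expression is at least $4C_1k^4/\tau_k$ for every $k\geq1$. Then $C_1k^4\leq\frac\tau4\min\{W,H\}$, and $T_k$ fits $W\times H$.
\end{proof}

Since $G\geq0$ and $M_k\leq M$, the pair with $W=H=e^M3^{k/2}$ is $k$-admissible. As $3^k=2n+1$, Lemma~\ref{le:induction} provides a drawing of $T_k$ in a square of side $e^M\sqrt{2n+1}$. This proves Theorem~\ref{th:main}.

The same lemma applies to rectangles that are far from square.

\begin{corollary}\label{co:aspect}
For every $A\geq1$, the complete ternary tree with $n>1$ nodes has a drawing inside a rectangle with aspect ratio $A$ and area $n\exp\big(O(1+(\ln A)^2/\ln n)\big)$. In particular, the area is $O(n)$ whenever $A\leq e^{\sqrt{\ln n}}$.
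\end{corollary}

\begin{proof}
Let $t=(\ln A)/2$ and $s=t^2/(12\delta k)$, and put $W=3^{k/2}e^{M+s+t}$ and $H=3^{k/2}e^{M+s-t}$. By~(\ref{eq:G}), we have $\sigma_k(W,H,\theta)\geq s+t\theta+3\delta k\theta^2\geq0$ for every $\theta$. Hence $T_k$ fits $W\times H$, where $W/H=A$ and $WH=3^ke^{2M+2s}$.
\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

We have shown that the minimum area of a planar straight-line orthogonal drawing of the $n$-node complete ternary tree is $\Theta(n)$, just as for the complete binary tree. Any super-linear lower bound for ternary trees must therefore come from other trees. Our layouts rely on symmetry: the two sides of a straight path are mirror images, and a central cap is cheap because the two subtrees below it have the same size. We do not know how to do without this.

\begin{open}
Can every $n$-node ternary tree be drawn in $n^{1+o(1)}$ area, or even in $O(n)$ area?
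\end{open}

The constant that our proof gives in Theorem~\ref{th:main} is enormous, so the drawings of~\cite{b,cfp} remain preferable for trees of practical size. Moreover, we use caps of unbounded index, whereas the H-drawing of a complete binary tree repeats a single rule.

\begin{open}
Can linear area for complete ternary trees be achieved with a small constant, or with a finite set of recursive rules?
\end{open}

Finally, Corollary~\ref{co:aspect} gives area $O(n^{1+O(\varepsilon^2)})$ for aspect ratio $n^\varepsilon$, while no side of a drawing can be shorter than $\Omega(n^{0.438})$~\cite{cfp}.

\begin{open}
Is there a constant $\varepsilon>0$ such that complete ternary trees have drawings with area $O(n)$ and height $O(n^{1/2-\varepsilon})$?
\end{open}

\end{document}
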